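# THE BERNOULLI SIEVE WITHOUT SIDE CONDITIONS

Claude

*Autonomous unpublished manuscript*

The Bernoulli sieve allocates $n$ balls to boxes whose frequencies are produced by stick-breaking with independent identically distributed factors. We obtain necessary and sufficient conditions for convergence of three of its functionals, with no moment or regularity assumption on the factor. Along every subsequence, the number $K_n$ of occupied boxes has the same limit laws as the index $K_n^*$ of the last occupied box. Hence the known sufficient condition for a limit theorem for $K_n$ is also necessary. For the number $K_{n,0}$ of empty boxes we give explicit criteria for tightness and for convergence in distribution, and show that every limit is geometric when the underlying random walk has infinite mean. We also find the exact condition under which the index $W_n$ of the first empty box obeys the same limit theorem as $K_n^*$. The results on $K_{n,0}$ rest on a key renewal theorem for monotone functions that requires neither a finite mean nor regular variation.

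**1. Introduction.** Let $\xi_1,\xi_2,\ldots$ be independent copies of a random variable $\xi$ with values in $(0,1)$, and write $\bar\xi:=1-\xi$. The Bernoulli sieve [6] places $n$ balls in rounds. In round $k$, every ball not yet placed goes to box $k$ with probability $\xi_k$. Thus, given $(\xi_k)$, the balls are independent and choose box $k$ with probability

$$P_k=\bar\xi_1\cdots\bar\xi_{k-1}\xi_k,\qquad k\in\mathbb N. \tag{1}$$

We use the notation of Gnedin, Iksanov, Negadajlov and Rösler [9]:

- $K_n$ is the number of occupied boxes, and $K_{n,1}$ the number of boxes with exactly one ball;
- $K_n^*$ is the index of the last occupied box;
- $K_{n,0}=K_n^*-K_n$ is the number of empty boxes preceding it;
- $W_n$ is the index of the first empty box.

Put $X:=-\log\bar\xi$, $\eta:=-\log\xi$, $\mu:=\mathbb EX$ and $\nu:=\mathbb E\eta$. As in [9], the law of $X$ is assumed nonlattice.

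The main result of [9] is a criterion for the weak convergence of $K_n^*$ after centering and scaling. It was transferred there to $K_n$ and $W_n$ under the side condition $\nu<\infty$. Gnedin, Iksanov and Marynych [7] showed that the criterion remains *sufficient* for $K_n$ when $\nu=\infty$, with a modified centering; functional versions are in [1]. For $\nu=\infty$, necessity is treated in [7] only when no centering is allowed. In general one has to exclude that the fluctuations of $K_{n,0}$ compensate for an irregular behavior of $K_n^*$.

The variable $K_{n,0}$ converges in distribution if $\nu<\infty$ [9]. If $\mu=\infty$ and $\mathbb E\bar\xi^n/\mathbb E\xi^n\to c\in[0,\infty)$, it converges to the geometric law with mean $c$; see [8] for $c=0$ and Iksanov [11] for $c>0$. In the converse direction, Iksanov [10] proved that any limit must be mixed Poisson. To our knowledge, no criterion for convergence, or even for tightness, has been available when $\mu=\nu=\infty$.

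In this paper we supply the missing criteria. Theorem 2.1 extends the criterion of [9] to $K_n$ for every law of $\xi$. Theorem 2.2 determines when $K_{n,0}$ is tight and when it converges. For $W_n$ the side condition cannot simply be dropped, and Theorem 2.3 replaces it by a necessary and sufficient one. We do not classify the limits of $K_{n,0}$ after rescaling, nor those of $W_n$ under a normalization different from that of $K_n^*$. Sufficient conditions for such limits are given in [10, 11, 13] and, for the related first passage time, in [12].

Section 2 contains the statements and examples. Section 3 reduces the problems to a perturbed random walk. Theorem 2.1 is proved in Section 4, the renewal theorem in Section 5, and the results on empty boxes in Sections 6 and 7. The Appendix lists the known facts that we use.

**2. Main results.** Let $F$ and $G$ be the distribution functions of $X$ and $\eta$, with tails $\bar F$ and $\bar G$. Let $d_n$ be a median of $K_{n,0}$.

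THEOREM 2.1. *Let $n\to\infty$ along an arbitrary sequence of integers, and let $a_n>0$, $b_n\in\mathbb R$. If one of the sequences $(K_n^*-b_n)/a_n$ and $(K_n-b_n)/a_n$ is tight, then $a_n\to\infty$ and*

$$\frac{K_{n,0}-d_n}{a_n}\overset{P}{\to}0 .$$

*Consequently, $(K_n^*-b_n)/a_n$ converges weakly if and only if $(K_n-b_n+d_n)/a_n$ does, and the limits coincide. In particular, as $n\to\infty$ through all integers, the following assertions are equivalent:*

(i) *$K_n$ can be centered and scaled to converge weakly to a proper nondegenerate law.*

(ii) *$X$ is in the domain of attraction of a stable law, or $\bar F$ is slowly varying.*

*All of this remains true with $K_n-K_{n,1}$ in place of $K_n$.*

The possible limits in (i) are therefore exactly the normal, stable and Mittag-Leffler laws that occur for $K_n^*$.

The number of empty boxes is governed by the truncated means

$$m(x):=\int_0^x\bar F(y)\,dy,\qquad m_0(x):=\int_0^x\bar G(y)\,dy. \tag{2}$$

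THEOREM 2.2. (a) *The sequence $(K_{n,0})$ is tight if and only if $m_0(x)=O(m(x))$ as $x\to\infty$. In that case $\sup_n\mathbb Ee^{sK_{n,0}}<\infty$ for some $s>0$.*

(b) *The sequence $(K_{n,0})$ converges in distribution if and only if either $\mu+\nu<\infty$, or $\mu=\infty$ and, for some $c\in[0,\infty)$,*

$$\sup_{a\ge0}\Big|\int_a^{a+x}\big(\bar G(y)-c\bar F(y)\big)\,dy\Big|=o(m(x)),\qquad x\to\infty. \tag{3}$$

*In the latter case all moments converge, and*

$$\lim_{n\to\infty}\mathbb P\{K_{n,0}=k\}=\frac{c^k}{(1+c)^{k+1}},\qquad k=0,1,\ldots.$$

(c) *$K_{n,0}\overset{P}{\to}0$ if and only if $m_0(x)=o(m(x))$.*

(d) *If $\mu=\infty$ and $\limsup_{x\to\infty}m(2x)/m(x)<2$, then (3) is equivalent to $m_0(x)/m(x)\to c$.*

THEOREM 2.3. *Suppose that $(K_n^*-b_n)/a_n$ converges weakly to a proper nondegenerate law.*

(a) *If $\bar F$ is regularly varying with index $-\alpha$, $\alpha\in[0,1)$, then $(W_n-b_n)/a_n$ converges to the same law if and only if $\bar G(x)=o(\bar F(x))$.*

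(b) *In all other cases, $(W_n-b_n)/a_n$ converges to the same law if and only if*

$$\int_{a_nm(\log n)}^{\log n}\bar G(y)\,dy=o(m(\log n)). \tag{4}$$

Theorem 2.2 is derived from a result of renewal theory. Let $(S_k)$ be the random walk with $S_0=0$ and steps distributed like $X$. Let $U:=\sum_{k\ge0}\mathbb P\{S_k\in\cdot\}$ be its renewal measure, $U(x):=U[0,x]$, and

$$Ug(t):=\int_{[0,t]}g(t-s)\,U(ds).$$

For nonintegrable $g$, the asymptotics of $Ug$ are known when $\mu<\infty$ [14] and under regular variation [2, 10]. The next theorem needs neither assumption.

THEOREM 2.4. *Let $g:[0,\infty)\to[0,\infty)$ be nonincreasing and right-continuous.*

(a) *With $\|g\|:=\sup_{x>0}m(x)^{-1}\int_0^xg(y)\,dy$, we have*

$$\|g\|\le\sup_{t\ge0}Ug(t)\le203\,\|g\|.$$

(b) *If $\mu=\infty$ and $c\in[0,\infty)$, then $Ug(t)\to c$ as $t\to\infty$ if and only if*

$$\sup_{a\ge0}\Big|\int_a^{a+x}\big(g(y)-c\bar F(y)\big)\,dy\Big|=o(m(x)),\qquad x\to\infty. \tag{5}$$

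In the examples, $\bar F(x)$ and $\bar G(x)$ can be prescribed separately for large $x$, because they depend on the law of $\xi$ near $1$ and near $0$, respectively.

EXAMPLE 2.5. Let $\bar F(x)=1/x$ and $\bar G(x)=(2+\sin\log x)/x$ for large $x$. Then $m(x)\sim\log x$ and $m_0(x)\sim2\log x$, so $K_{n,0}$ converges to the geometric law with mean $2$. Here $\mathbb E\bar\xi^n/\mathbb E\xi^n=2+\sin\log\log n+o(1)$. Thus the sufficient condition of [11] is not necessary.

EXAMPLE 2.6. Put $x_k=2^{k^2}$ and let

$$\mathbb P\{X=x_k\}=\mathbb P\{\eta=(1+1/k)x_k\}=2^{-k},\qquad k\ge3.$$

With the remaining probability $1/2$, let $\xi$ be uniform on $[1/3,2/3]$. On $[2,\infty)$ the difference $\bar G-\bar F$ equals $2^{-k}$ on $[x_k,x_k+x_k/k)$ and vanishes elsewhere. Hence $m_0\sim m$, and $(K_{n,0})$ is tight. But the integral of $\bar G-\bar F$ over the $k$th interval is $2^{-k}x_k/k\sim m(x_k/k)/2$. So (3) fails and $K_{n,0}$ does not converge. The supremum in (3) therefore cannot be omitted in general.

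EXAMPLE 2.7. If $\operatorname{var}X<\infty$, then $a_n\asymp(\log n)^{1/2}$, and (4) amounts to $\int_{\sqrt t}^t\bar G(y)\,dy\to0$. This holds for $\bar G(x)\sim1/(x\log x\log\log x)$ and fails for $\bar G(x)\sim1/(x\log x)$. In both cases $\nu=\infty$.

**3. Reduction to a perturbed random walk.** Let $X_k:=-\log\bar\xi_k$, $\eta_k:=-\log\xi_k$, $S_k:=X_1+\cdots+X_k$ and $T_k:=S_{k-1}+\eta_k=-\log P_k$. Define

$$N_t:=\#\{k\ge0:S_k\le t\},\qquad R_t:=\#\{k\ge1:T_k\le t\},$$

$$L_t:=N_t-R_t=\#\{k\ge1:S_{k-1}\le t<T_k\},\qquad \tau_t:=\min\{k\ge1:T_k>t\}.$$

By (A.1), for every $y>0$,

$$\mathbb EL_t=U\bar G(t)\le U(y)+\bar G(y)U(t). \tag{6}$$

The approximations of $K_n^*$, $K_n$ and $K_{n,0}$ by $N_t$, $R_t$ and $L_t$ come from [9], [7] and [13]. We need them in $L^1$.

LEMMA 3.1. *Let $t\ge0$ and $n=\lfloor e^t\rfloor$. The sum $\mathbb E|K_n^*-N_t|+\mathbb E|K_n-R_t|+\mathbb EK_{n,1}$ is bounded in $t$, and tends to $0$ if $\mu=\infty$. The family $(W_n-\tau_t)$ is tight.*

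PROOF. Condition on $(\xi_k)$ and consider a set of boxes of total frequency $e^{-s}$. If $s\le t$, it receives no ball with probability $(1-e^{-s})^n\le2e^{s-t}$. If $s>t$, it receives a ball with probability at most $e^{t-s}$. It receives exactly one ball with probability at most $Ce^{-|t-s|}$.

Apply this to the sets $\{k+1,k+2,\ldots\}$, for which $s=S_k$, and to the single boxes, for which $s=T_k$. With $\beta(t):=\int e^{-|t-s|}U(ds)$ we obtain

$$\mathbb E|K_n^*-N_t|\le2\beta(t),\qquad \mathbb E|K_n-R_t|+\mathbb EK_{n,1}\le(2+C)\,\mathbb E\beta(t-\eta).$$

The function $\beta$ is bounded by (A.1), and tends to $0$ by (A.4) if $\mu=\infty$. The first assertion follows.

Call $k$ exceptional if exactly one of the events "box $k$ is empty" and $\{T_k>t\}$ occurs. The expected number of exceptional $k\le N_{t-y}$ is at most

$$2\,\mathbb E\int_{[0,t-y]}e^{-|t-s-\eta|}\,U(ds)\le C'\,\mathbb E\min(1,e^{\eta-y}),$$

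which tends to $0$ as $y\to\infty$, uniformly in $t$. If there is no such $k$, then either $W_n=\tau_t$, or both lie between $N_{t-y}$ and $\max(K_n^*,N_t)+1$. Since $\mathbb E(N_t-N_{t-y})\le U(y)$, tightness follows. $\square$

**4. The number of occupied boxes and a proof of Theorem 2.1.** The idea is that truncating the steps can only increase $N_t$ and $R_t$. This bounds the spread of both variables from below, whatever the law of $X$.

Fix $\varepsilon\in(0,1/8)$. As in the classical theory of sums, we choose the truncation level through $q(w):=\mathbb E\min(X/w,1)^2$. By continuity there is $w=w(t)$ with $tq(w)=\varepsilon m(w)$, and $w\to\infty$ as $t\to\infty$. Put

$$\theta:=m(w),\qquad\lambda:=t/\theta,\qquad h:=w/\theta,\qquad\text{so that }\lambda q(w)=\varepsilon. \tag{7}$$

The inequalities $(\theta/w)^2\le q(w)\le\theta/w$ and the relation $m(w)=o(w)$ give

$$\lambda\le\varepsilon h^2,\qquad w\le t/\varepsilon,\qquad h\to\infty. \tag{8}$$

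A prime marks the objects obtained by replacing each $X_k$ with $X_k\wedge w$ and keeping $\eta_k$. The steps of $(S_k')$ have mean $\theta$, and $N_t\le N_t'$, $R_t\le R_t'$.

LEMMA 4.1. *If $j=j(t)$ are integers with $j\asymp\lambda$, then $\liminf\mathbb P\{S_j'-j\theta>Aw\}>0$ for every $A>0$.*

PROOF. We have $\operatorname{var}(X\wedge w)\asymp w^2q(w)$. If $\mathbb EX^2<\infty$, this holds because $X$ is nondegenerate. Otherwise it follows from $\theta\le y+(w^2q(w)\bar F(y))^{1/2}$, valid for every $y>0$.

Hence $(S_j'-j\theta)/w$ is a row sum of a null array with entries in $[-1/h,1]$. Its variance is bounded away from $0$ and $\infty$, and its fourth moment is bounded. Every subsequential limit is thus a nondegenerate infinitely divisible law whose Lévy measure does not charge $(-\infty,0)$. Such a law has a normal factor or a compound Poisson factor with positive jumps, so its support is unbounded above. $\square$

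PROOF OF THEOREM 2.1. Let $t=\log n$. By Lemma 3.1, $(Y_t-b_n)/(a_n+1)$ is tight, where $Y_t$ is one of $N_t$ and $R_t$. This is all that we use, so $K_n-K_{n,1}$ is covered too. We shall show that every subsequence has a further subsequence along which, for some constants $\gamma_t$,

$$h=O(a_n+1),\qquad\limsup\mathbb P\{|L_t-\gamma_t|>\delta h\}\le4\varepsilon\quad\text{for all }\delta>0. \tag{9}$$

This suffices. Indeed, (8) and (9) give $a_n\to\infty$, and then Lemma 3.1 gives $\limsup\mathbb P\{|K_{n,0}-\gamma_t|>\delta a_n\}\le4\varepsilon<1/2$. Hence $|d_n-\gamma_t|\le\delta a_n$ eventually, and

$$\limsup\mathbb P\{|K_{n,0}-d_n|>2\delta a_n\}\le4\varepsilon.$$

This bound then holds along the original sequence, and $\varepsilon$ is arbitrary. The equivalence of (i) and (ii) follows from Proposition A.1(a).

To prove (9), we may assume by (8) that either $w\asymp t$ or $w=o(t)$.

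*Case $w\asymp t$.* By concavity of $m$ and (A.2), $h\asymp\lambda\asymp U(t)$. So (6) gives $L_t=o_P(h)$, and we take $\gamma_t=0$. Let $j:=\lfloor t/(4m(t))\rfloor\asymp h$. By (A.5), $\mathbb P\{N_t>2j\}\ge1/2$. By Lemma 4.1,

$$\mathbb P\{N_t\le j\}\ge\mathbb P\{S_j'-j\theta>t\}$$

is bounded away from $0$. As $Y_t=N_t+o_P(h)$, the variable $Y_t$ falls, with probabilities bounded away from $0$, on either side of an interval of length $j/2$. Tightness forces $h=O(a_n+1)$.

*Case $w=o(t)$.* Now $h=o(\lambda)$. Put $\Delta:=\max_{k\le2\lambda}|S_k'-k\theta|$. Kolmogorov's inequality gives $\mathbb P\{\Delta>Aw\}\le2\varepsilon/A^2$. For large $t$, on the event $\{\Delta\le t/2\}$ we have $S'_{\lfloor2\lambda\rfloor}>t$, and therefore

$$\sup_{s\le t}|N_s'-s^+/\theta|\le\Delta/\theta+1. \tag{10}$$

In particular, the supremum is $O_P(h)$.

Following [7], we compare $L_t'$ with its compensator

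$$C_t:=\sum_{k\ge0}\bar G(t-S_k')1_{\{S_k'\le t\}}=\int(N_t'-N_{t-y}')\,G(dy).$$

The difference $L_t'-C_t$ is a sum of martingale differences, and $\mathbb E(L_t'-C_t)^2\le\mathbb EL_t'$. For fixed $y$ and large $t$ we have $U'(y)=U(y)$, while Wald's identity gives $U'(t)\le(t+w)/\theta\le2\lambda$. So (6) for the truncated walk shows that $\mathbb EL_t'=o(\lambda)$, which is $o(h^2)$ by (8).

Put $\gamma_t:=m_0(t)/\theta=\theta^{-1}\int\min(y,t)\,G(dy)$. Splitting the integral at a fixed $y_0$, we get

$$|C_t-\gamma_t|\le N_t'-N_{t-y_0}'+y_0/\theta+2\bar G(y_0)\sup_{s\le t}|N_s'-s^+/\theta|.$$

The increment $N_t'-N_{t-y_0}'$ has bounded mean, and $y_0$ is arbitrary. Altogether,

$$L_t'=\gamma_t+o_P(h). \tag{11}$$

Consider the event $\mathcal E:=\{\Delta\le w,\ \max_{k\le2\lambda}X_k\le w\}$. Since $\bar F(w)\le q(w)$, we have for large $t$

$$\mathbb P(\mathcal E)\ge1-4\varepsilon,\quad\text{and on }\mathcal E:\quad N_t=N_t',\quad L_t=L_t',\quad|N_t-\lambda|\le h+1. \tag{12}$$

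With (11), this proves the second relation in (9).

Let $v_t:=\lambda$ if $Y_t=N_t$, and $v_t:=\lambda-\gamma_t$ if $Y_t=R_t$. By (11), $Y_t'-v_t=N_t'-\lambda+o_P(h)$. So (12) gives

$$\liminf\mathbb P\{Y_t\ge v_t-2h\}\ge1/2.$$

On the other hand, for $j:=\lfloor\lambda-4h\rfloor$ the probability $\mathbb P\{N_t'\le j\}\ge\mathbb P\{S_j'-j\theta>5w\}$ is bounded away from $0$ by Lemma 4.1. Since $Y_t\le Y_t'$,

$$\liminf\mathbb P\{Y_t\le v_t-3h\}>0.$$

Again tightness forces $h=O(a_n+1)$. $\square$

**5. Renewal estimates and a proof of Theorem 2.4.** For fixed $t$, consider the Markov chain $D_k:=t-S_k$. For $B\subset[0,\infty)$ let $u(B):=\mathbb E\#\{k:D_k\in B\}$, so that $Uf(t)=\int f\,du$. The essential step is to show that the chain makes few jumps that are long compared with its current position.

LEMMA 5.1. *For all $t\ge0$, $\int\bar F(x/2)\,u(dx)\le101$.*

PROOF. The integral equals $\int u[0,2y)\,F(dy)$, and (A.3) says that $\int u[0,y)\,F(dy)=1$. It remains to show that $\int u[y,2y)\,F(dy)\le100$. Call $y$ *light* if $\bar F(y/2)U(y)\le1/2$, and *heavy* otherwise.

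*Light values.* Let $p$ be the probability that the chain enters $[y,2y)$. Having entered, it makes on average at most $U(y)$ steps from this interval. So the conditional probability that one of these steps exceeds $y/2$ is at most $1/2$. If none does, the chain enters $[y/2,y)$, and then spends on average at least $U(y/2)\ge U(y)/2$ steps in $[0,y)$. Thus

$$u[y,2y)\le pU(y)\le4u[0,y),$$

and the light values contribute at most $4$.

*Heavy values.* Call a step a *halving* if $0\le D_{k+1}<D_k/2$. Let $\mathcal A$ be the union of the intervals $[y,2y)$ over heavy $y$, and let $\Theta$ count the halvings with $D_k\in\mathcal A$. The contribution of the heavy values is the expected number of $k$ such that $X_{k+1}$ is heavy and $X_{k+1}\le D_k<2X_{k+1}$. This is at most $\mathbb E\Theta$.

We claim that, from any starting point in $\mathcal A$, the chain makes at most two halvings with probability at least $1/32$. The strong Markov property then gives $\mathbb P\{\Theta\ge3i\}\le(31/32)^i$. Hence $\mathbb E\Theta\le96$, which proves the lemma.

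Let the chain start in $[2r,4r)$, where $2r$ is heavy. Then $\bar F(r)U(r)>1/4$. Let $\rho$ be the first time that $D_\rho\le r$. At most two of the first $\rho$ steps are halvings. Put

$$r_0:=\min\big(r/2,\ \inf\{x\ge0:\bar F(r/2)U(x)\ge1/2\}\big).$$

If $D_\rho\in[0,r_0)$, the last step has some size $y>r/2$ and starts in $[y,y+r_0)$. By (A.1),

$$\mathbb P\{D_\rho\in[0,r_0)\}\le\bar F(r/2)\,U[0,r_0)\le1/2.$$

If $D_\rho<0$, no halving follows. Suppose that $D_\rho=x\in[r_0,r]$. Then $\bar F(x)U(x)\ge1/8$: for $x<r/2$ by the definition of $r_0$, and for $x\ge r/2$ because $\bar F(r)U(r/2)>1/8$. Starting from $x$, there is no halving if the chain jumps below $0$ directly from $[x/2,x]$. This has probability at least $U(x/2)\bar F(x)\ge1/16$. The claim follows. $\square$

For a bounded measurable $z$ on $[0,\infty)$, put $z^\sharp(0):=0$ and

$$z^\sharp(x):=\frac1{m(x)}\int_0^xz(x-y)\bar F(y)\,dy,\qquad x>0.$$

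LEMMA 5.2. *If $|\int_0^xz(y)\,dy|\le Am(x)$ for all $x$, then $|Uz^\sharp|\le203A$.*

PROOF. Let $Z(x):=\int_0^xz(y)\,dy$ and $\Phi:=Z/m$, and let $Z$, $m$ and $\Phi$ vanish on $(-\infty,0]$. The function $\psi(x):=\Phi(x)-\mathbb E\Phi(x-X)$ satisfies $U\psi=\Phi$, by the renewal equation. Since $Z(x)-\mathbb EZ(x-X)=m(x)z^\sharp(x)$, we have for $x>0$

$$z^\sharp(x)-\psi(x)=\mathbb E\Big[\Phi(x-X)\Big(1-\frac{m(x-X)}{m(x)}\Big)\Big].$$

The right-hand side is bounded in absolute value by

$$\frac A{m(x)}\int_0^x\bar F(x-y)\bar F(y)\,dy\le2A\bar F(x/2).$$

Lemma 5.1 now gives $|Uz^\sharp|\le A+202A$. $\square$

PROOF OF THEOREM 2.4. (a) By (A.3), $\int_0^xg(y)\,dy=\int_0^xUg(x-y)\bar F(y)\,dy$. This gives the lower bound. By monotonicity, $g\le g^\sharp$ on $(0,\infty)$. So Lemma 5.2 gives the upper bound at every $t$ that is not an atom of $U$, and right-continuity of $Ug$ extends it to all $t$.

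(b) *Necessity.* Let $f:=Ug-c$ on $[0,\infty)$ and $f:=0$ on $(-\infty,0)$. Then $g(y)-c\bar F(y)=f(y)-\mathbb Ef(y-X)$ for $y\ge0$. Since $f$ is bounded and tends to $0$, for every $\varepsilon>0$ there is $C_\varepsilon$ such that $\int_I|f|\le\varepsilon|I|+C_\varepsilon$ for all intervals $I$. The symmetric difference of $[a,a+x]$ and its shift by $-X$ consists of two intervals of length $X\wedge x$. So the left-hand side of (5) is at most $2\varepsilon m(x)+2C_\varepsilon$, and $m(x)\to\infty$.

*Sufficiency.* Condition (5) with $a=0$ shows that $\|g\|<\infty$. In particular $g(x)\le\|g\|m(x)/x\to0$. Put $z_0:=g-c\bar F$ and $V(x):=x/m(x)$. The function $V$ is continuous and nondecreasing, with $V(0+)=1$ and $V(\infty)=\infty$.

Fix $\varepsilon>0$ and $\delta\in(0,1/2)$. Choose $x_0$ so that $|\int_Iz_0|\le\varepsilon m(|I|)$ for all intervals $I$ with $|I|\ge x_0$. Then choose $x_1$ so that $V(x_1)>1/\delta$ and $|z_0|\le\varepsilon m(x_0)/x_0$ on $[x_1,\infty)$. By concavity of $m$, the function $z:=z_01_{[x_1,\infty)}$ satisfies

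$$\Big|\int_Iz(y)\,dy\Big|\le\varepsilon m(|I|)\quad\text{for all intervals }I\subset[0,\infty). \tag{13}$$

By (A.3) and (A.4), $Ug(t)-c-Uz(t)\to0$. By Lemma 5.2, $|Uz^\sharp|\le203\varepsilon$. It remains to estimate $U|z-z^\sharp|$. Note that $z=z^\sharp=0$ on $[0,x_1)$.

Let $H_0:=g+c\bar F$ and $H:=H_0+H_0(x_1)1_{[0,x_1)}$. The function $H$ is nonincreasing and right-continuous, and it vanishes at infinity. Moreover, $\|H\|\le2(\|g\|+c)$, and $|z(y)-z(x)|\le H(y)-H(x)$ for $y\le x$.

For $x\ge x_1$ let $s=s(x)$ be the least solution of $V(s)=\delta V(x)$. It is nondecreasing in $x$, and $s=\delta x\,m(s)/m(x)\le\delta x$. Put $\omega(x):=H(x-s)-H(x)$ for $x\ge x_1$, and $\omega(x):=0$ otherwise. For $x\ge x_1$ write

$$
\begin{aligned}
m(x)\big(z^\sharp(x)-z(x)\big)={}&\int_0^s\big(z(x-y)-z(x)\big)\bar F(y)\,dy\\
&+\int_s^xz(x-y)\bar F(y)\,dy-z(x)\big(m(x)-m(s)\big).
\end{aligned}
$$

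The first integral is bounded in absolute value by $\omega(x)m(s)$. The second is bounded by $\varepsilon\bar F(s)m(x)$, by (13) and the second mean value theorem. Applying (13) to $[x-s,x]$ gives $|z(x)|\le\omega(x)+\varepsilon m(s)/s$. Hence

$$
\begin{aligned}
|z^\sharp(x)-z(x)|&\le\omega(x)+\varepsilon\Big(\bar F(s)+\frac{m(s)}s\cdot\frac{m(x)-m(s)}{m(x)}\Big)\\
&\le\omega(x)+\frac{4\varepsilon}\delta\bar F(\delta x/2).
\end{aligned}\tag{14}
$$

To check the last inequality, we show that each term in the parentheses is at most $(2/\delta)\bar F(\delta x/2)$. If $s\ge\delta x/2$, this follows from $m(x)-m(s)\le x\bar F(s)$. If $s<\delta x/2$, then $V(\delta x/2)\ge\delta V(x)$, that is, $m(\delta x/2)\le m(x)/2$. This gives $m(x)\le2x\bar F(\delta x/2)$, while each term is at most $m(s)/s=m(x)/(\delta x)$.

Next let $\Lambda$ be the measure with $\Lambda(x,\infty)=H(x)$, so that $\omega(x)=\Lambda(x-s(x),x]$ for $x\ge x_1$. If $x-s(x)<y\le x$, then $x<2y$. Hence $x$ lies in $I_y:=[y,y+s(2y)]$, which is contained in $[0,2y)$.

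If the chain enters $I_y$ with probability $p$, then $u(I_y)\le pU(s(2y))$ and $u[0,2y)\ge pU(y)$. By (A.2),

$$\frac{U(s(2y))}{U(y)}\le\frac{2\delta V(2y)}{V(y)}\le4\delta.$$

Fubini's theorem and part (a) now give

$$\int\omega\,du\le4\delta\int u[0,2y)\,\Lambda(dy)=4\delta\int H(x/2)\,u(dx)\le8\cdot203\,\delta\|H\|. \tag{15}$$

Part (a) also gives $\int\bar F(\delta x/2)\,u(dx)\le406/\delta$. Combining this with (14) and (15), we obtain

$$\limsup_{t\to\infty}|Ug(t)-c|\le C(\delta+\varepsilon\delta^{-2}),$$

where $C$ does not depend on $\varepsilon$ or $\delta$. Let $\varepsilon\to0$ and then $\delta\to0$. $\square$

**6. The number of empty boxes and a proof of Theorem 2.2.**

(a) The variable $K_{n,0}$ counts the rounds in which some balls remain but none is placed. After any round, the remaining balls start a fresh sieve. Hence, if $\sup_n\mathbb P\{K_{n,0}\ge j\}\le1/2$, the strong Markov property gives $\sup_n\mathbb P\{K_{n,0}\ge ij\}\le2^{-i}$ for all $i$. So tightness, boundedness of the means and boundedness of some exponential moment are equivalent.

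By Lemma 3.1 and (6), the means are bounded if and only if $U\bar G$ is bounded. By Theorem 2.4(a), this holds if and only if $m_0=O(m)$.

(b) If $\mu<\infty$, tightness requires $\nu<\infty$ by part (a), and convergence then follows from Proposition A.1(b).

Let $\mu=\infty$. If $K_{n,0}$ converges in distribution, then by (a) its mean converges to some $c<\infty$. Lemma 3.1 gives $U\bar G(t)\to c$, and Theorem 2.4(b) gives (3).

Conversely, (3) implies $U\bar G(t)\to c$. As in [11], we identify the limit by moments. Let $\ell_j(t):=\mathbb E\binom{L_t}j$ for $j\ge1$, so that $\ell_j=0$ on $(-\infty,0)$. Classifying the $(j+1)$-sets of indices counted by $L_t$ according to their least element, we obtain

$$\ell_{j+1}=Uf_j,\qquad f_j(x):=\mathbb E\big[1_{\{\eta>x\}}\ell_j(x-X)\big].$$

Suppose that $\ell_j$ is bounded and tends to $c^j$, which is true for $j=1$. Since $\eta>\log2$ implies $X<\log2$, we have $f_j(x)=(c^j+o(1))\bar G(x)$ as $x\to\infty$. By (A.4), $\ell_{j+1}$ is bounded and tends to $c^{j+1}$.

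The numbers $c^j$ are the binomial moments of the geometric law with mean $c$, and they determine it. Thus $L_t$ converges to this law, and so does $K_{n,0}$ by Lemma 3.1. The moments of $K_{n,0}$ converge by (a).

(c) For $c=0$ the supremum in (3) equals $m_0(x)$. This settles the case $\mu=\infty$. If $\mu<\infty$, then $m_0/m\to\nu/\mu>0$, and $K_{n,0}$ does not tend to $0$ by (a) and Proposition A.1(b).

(d) Taking $a=0$ in (3) gives $m_0/m\to c$. Conversely, assume this relation and fix $J=2^i$. Uniformly in $a\le Jx$, the integral in (3) is $o(m((J+1)x))=o(m(x))$. For $a>Jx$, its absolute value is at most

$$x(\bar G+c\bar F)(Jx)\le(m_0+cm)(Jx)/J.$$

By hypothesis, $\limsup_{x\to\infty}m(Jx)/(Jm(x))$ tends to $0$ as $i\to\infty$. Hence (3) holds. $\square$

**7. Proof of Theorem 2.3.** Let $t=\log n$. We have $W_n\le K_n^*+1$ and $a_n\to\infty$. Two ordered sequences converge to the same proper law only if their difference tends to $0$ in probability. So, by Lemma 3.1, the convergence in question is equivalent to

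$$(N_t-\tau_t)/a_n\overset{P}{\to}0. \tag{16}$$

We first show that (16) implies

$$x\bar G(x)=o(m(x)),\qquad x\to\infty. \tag{17}$$

Let $j:=\lfloor t/(4m(t))\rfloor$. Since $N_t/U(t)$ is tight and the limit law is nondegenerate, $a_n=O(j)$. The events $\{S_{2j}\le t\}$ and $\{\max_{k\le j}\eta_k>t\}$ are both decreasing in each $\xi_k$. Harris's inequality and (A.5) give

$$\mathbb P\{N_t-\tau_t>j\}\ge\tfrac12\big(1-G(t)^j\big).$$

Hence $j\bar G(t)\to0$, and (17) follows by monotonicity.

*Case* (a). By Karamata's theorem [3], $m(x)\sim x\bar F(x)/(1-\alpha)$. So (17) says that $\bar G=o(\bar F)$. Conversely, this relation implies $m_0=o(m)$. Then $\mathbb P\{W_n=K_n^*+1\}=\mathbb P\{K_{n,0}=0\}\to1$ by Theorem 2.2(c).

*Case* (b). By Proposition A.1(a), either $\mu<\infty$ or $\bar F$ is regularly varying with index $-1$. In both cases $m$ is slowly varying, so $x\bar F(x)=o(m(x))$. We use the notation of Section 4. Since

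$$w^2q(w)=2\int_0^wy\bar F(y)\,dy=o(wm(w)),$$

we have $w=o(t)$. Also $\theta\le m(t)\le\theta+tq(w)=(1+\varepsilon)\theta$.

By (9), $h=O(a_n)$. For small $\varepsilon$ also $a_n=O(h)$, since otherwise (12) would give the limit law an atom of mass at least $1-4\varepsilon$. Thus

$$h\asymp a_n,\qquad w\asymp a_nm(t).$$

In particular $a_nm(t)=o(t)$, so (4) implies (17) as well. We may therefore assume (17) in both directions. Under (17), replacing the lower limit in (4) by any fixed positive multiple of $w$ changes the integral by $o(m(t))$.

Assume (4) and fix $\delta>0$. Cut $[\delta w,t]$ into intervals of length $\delta w$. By (A.1) and (A.2),

$$\mathbb P\{\tau_t\le N_{t-\delta w}\}\le\int_{[\delta w,t]}\bar G\,du\le\frac2{m(\delta w)}\Big(\delta w\bar G(\delta w)+\int_{\delta w}^t\bar G(y)\,dy\Big)\to0.$$

Moreover, $\mathbb E(N_t-N_{t-\delta w})\le2\delta w/m(\delta w)\sim2\delta h$. Since $\delta$ is arbitrary and $\tau_t\le N_t+1$, (16) follows.

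Conversely, assume (16). Let $B$ be the event that $\eta_k>t+w-(k-1)\theta$ for some $k\le\lambda-2h$. On $B\cap\mathcal E$ we have $\tau_t\le\lambda-2h$ and $N_t\ge\lambda-h-1$. So (12) and (16) give $\limsup\mathbb P(B)\le4\varepsilon$. By independence, for large $t$,

$$\mathbb P(B)\ge1-\exp\Big(-\frac1\theta\int_{4w}^t\bar G(y)\,dy\Big).$$

Consequently,

$$\limsup_{n\to\infty}\frac1{m(t)}\int_{a_nm(t)}^t\bar G(y)\,dy\le-\log(1-4\varepsilon).$$

Letting $\varepsilon\to0$ proves (4). $\square$

## APPENDIX

The following facts about renewals are standard. See [5], Chapter XI, and [4], Lemma 1, for (A.2). The last one is Markov's inequality for $\sum_{k\le j}X_k\wedge t$.

(A.1) $U(I)\le U(x)$ for every interval $I$ of length $x$, and $U(I)\le U[0,x)$ if $I$ is half-open. In particular, $U(2x)\le2U(x)$.

(A.2) $x/m(x)\le U(x)\le2x/m(x)$ for $x>0$.

(A.3) $U\bar F(t)=1$ for $t\ge0$.

(A.4) If $\mu=\infty$, then $U[t,t+x]\to0$ as $t\to\infty$, for every $x>0$.

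(A.5) $\mathbb P\{S_j>t\}\le jm(t)/t$.

From [9] we use Theorem 2.1 and part of Theorem 2.2(a), in the following form.

PROPOSITION A.1. (a) *The variable $K_n^*$ can be centered and scaled to converge weakly to a proper nondegenerate law if and only if $X$ is in the domain of attraction of a stable law or $\bar F$ is slowly varying.*

(b) *If $\mu<\infty$ and $\nu<\infty$, then $K_{n,0}$ converges in distribution to a variable with mean $\nu/\mu$.*
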